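\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^d}
\newcommand{\Sd}{\mathsf S_d}
\newcommand{\Cd}{\mathsf C_d}
\newcommand{\Q}{\mathsf Q}
\newcommand{\D}{\mathcal D^{1,2}(\R^d)}
\newcommand{\ird}[1]{\int_{\R^d}#1\;dx}
\newcommand{\isd}[1]{\int_{\Sp}#1\;d\sigma}

\title[Duality without flows]{Sobolev and Hardy-Littlewood-Sobolev inequalities: duality without flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension $d\ge5$, J.~Dolbeault used a fast diffusion flow to bound the deficit in the Hardy-Littlewood-Sobolev inequality by the deficit in Sobolev's inequality. We obtain a stronger, nonlinear bound for all $d\ge3$ from one application of the Cauchy-Schwarz inequality. This argument is a close variant of the completion of the square of J.~Dolbeault and G.~Jankowiak, but it also covers the refinement for which they needed the flow. We then show, with neither flow nor compactness, that the optimal proportionality constant is smaller than the Sobolev constant by an explicit amount, and we improve its known lower bound.
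\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $d\ge3$, $p=\frac{2\,d}{d-2}$ and $q=p-1=\frac{d+2}{d-2}$. We denote by $\D$ the space of the real valued functions $w\in\mathrm L^p(\R^d)$ with $\nabla w\in\mathrm L^2(\R^d)$. The sharp Sobolev inequality \cite{Aubin,Talenti} reads
\begin{equation}\label{Ineq:S}
\mathcal F[w]:=\Sd\,\|\nabla w\|_2^2-\|w\|_p^2\ge0\quad\forall\;w\in\D\,,
\end{equation}
with $\Sd=\frac4{d\,(d-2)}\,|\Sp|^{-2/d}$. Its dual \cite{Lieb} is the Hardy-Littlewood-Sobolev inequality
\begin{equation}\label{Ineq:HLS}
\mathcal G[v]:=\Sd\,\|v\|_{\frac{2d}{d+2}}^2-\ird{v\,(-\Delta)^{-1}v}\ge0\quad\forall\;v\in\mathrm L^\frac{2d}{d+2}(\R^d)\,.
\end{equation}
We write $w^q$ for $|w|^{q-1}\,w$. The statements with $|w|^q$ in its place follow by considering $|w|$.

The main result of \cite{D}, Theorem~1.2, is that for $d\ge5$ the inequality
\begin{equation}\label{Ineq:Main}
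\mathcal G[w^q]\le\mathcal C\,\|w\|_p^\frac8{d-2}\,\mathcal F[w]\quad\forall\;w\in\D
\end{equation}
holds with some $\mathcal C\le(1+\frac2d)\,(1-e^{-d/2})\,\Sd$. (The statement in \cite{D} has a misplaced constant, which we discuss in Section~\ref{Sec:Improved}.) This bound on $\mathcal C$ is larger than $\Sd$ because $e^{d/2}>1+\frac d2$, so the result is contained in the following one.

\begin{theorem}\label{Thm:Main}
Assume that $d\ge3$. For any $w\in\D\setminus\{0\}$, we have
\[
\mathcal G[w^q]\le\frac{\|w\|_p^{2q}}{\|\nabla w\|_2^2}\,\mathcal F[w]\le\Sd\,\|w\|_p^\frac8{d-2}\,\mathcal F[w]\,.
\]
\end{theorem}

The proof in \cite{D} relies on the extinction profile of a fast diffusion equation and on two time derivatives of $\mathcal G$ along the flow. Much shorter proofs are known. J.~Dolbeault and G.~Jankowiak \cite{DJ} obtained \eqref{Ineq:Main} with $\mathcal C=\Sd$, for all $d\ge3$, by expanding a square. This was extended to fractional operators in \cite{JN}, and E.~Carlen \cite{Carlen} showed that such a comparison of deficits is a case of Young's inequality for Legendre transforms. Our proof of Theorem~\ref{Thm:Main} amounts to optimizing the coefficient in the square of \cite{DJ}. The same use of the Cauchy-Schwarz inequality for a Coulomb energy is found in \cite{Lions}. \emph{For \eqref{Ineq:Main} with $\mathcal C=\Sd$ alone, our proof is about as short as those of \cite{DJ,Carlen}, and we do not claim that it is substantially simpler.}

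The simplification concerns the strongest known form of the result. Let $\Cd$ be the smallest admissible constant in \eqref{Ineq:Main}. Theorems~1 and~9 of \cite{DJ} assert that
\[
\tfrac d{d+4}\,\Sd\le\Cd<\Sd
\]
and give a nonlinear refinement of \eqref{Ineq:Main}. The square yields neither the refinement nor the strict inequality. The former is obtained in \cite{DJ} by going back to the flow, and the latter is deduced from it by contradiction along an optimizing sequence. Here the refinement follows from Theorem~\ref{Thm:Main}, as we check in Section~\ref{Sec:Conclusion}, and both bounds on $\Cd$ are improved by direct estimates.

\begin{theorem}\label{Thm:Constant}
For any $d\ge3$, we have
\[
2^{-2/d}\,\Sd\le\Cd\le\frac{\Sd}{1+d^{-18\,d}}\,.
\]
\end{theorem}

Since $2^{2/d}\le1+\frac2d$, the lower bound is larger than $\frac d{d+4}\,\Sd$, which is the value given by linearization around the optimal functions. As far as we know, both bounds are new.

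The tools used for Theorem~\ref{Thm:Constant} have a long history. Two distant bubbles are classical test functions, used for instance in \cite{Konig} for the stability constant of G.~Bianchi and H.~Egnell \cite{BE}. The upper bound follows the local-to-global scheme of \cite{BE}. Its local part combines the spectral gap with a test of the Euler-Lagrange equation against the remainder, as in \cite{CFM}. Its global part, Lemma~\ref{Lem:Global}, is a quantitative version of the center of mass argument of R.~Frank and E.~Lieb \cite{FL}, and an average over rotated multipliers similar to ours appears in \cite{FJWX}. Deeper inequalities under the center of mass condition are proved in \cite{CY,FJWX}, and explicit stability estimates in \cite{DEFFL}. None of these results is needed here.

\section{Improved Sobolev inequalities}\label{Sec:Improved}

We first recall the meaning of $(-\Delta)^{-1}$. For $v\in\mathrm L^{2d/(d+2)}(\R^d)$, the Riesz representation theorem and \eqref{Ineq:S} provide a unique $\psi\in\D$ such that
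\begin{equation}\label{Eqn:Weak}
\ird{\nabla\psi\cdot\nabla g}=\ird{v\,g}\quad\forall\;g\in\D\,,
\end{equation}
and $(-\Delta)^{-1}v=\psi$. This is also the Newtonian potential of $v$, as the difference of the two is a harmonic function in $\mathrm L^p(\R^d)$.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By homogeneity, we may assume that $\|w\|_p=1$. Then $v=w^q$ satisfies $\|v\|_{2d/(d+2)}=1$ and $\ird{v\,w}=1$. Using \eqref{Eqn:Weak} with $g=w$ and with $g=\psi$, we get
\[
1=\Big(\ird{\nabla\psi\cdot\nabla w}\Big)^2\le\|\nabla w\|_2^2\,\|\nabla\psi\|_2^2=\|\nabla w\|_2^2\ird{v\,(-\Delta)^{-1}v}\,.
\]
Therefore
\[
\mathcal G[w^q]\le\Sd-\frac1{\|\nabla w\|_2^2}=\frac{\mathcal F[w]}{\|\nabla w\|_2^2}\le\Sd\,\mathcal F[w]\,,
\]
where the last step is \eqref{Ineq:S}.
\end{proof}

In the March 2011 version of \cite{D}, the theorem is printed with $\|\nabla w\|_2^2-\Sd\,\|w\|_p^2$ in place of $\mathcal F[w]$, although the argument there is about $\mathcal F[w]$. The printed form is weaker than \eqref{Ineq:Main}, and is therefore also proved, because $\Sd\le1$. Indeed $\Sp$ projects onto the unit ball of $\R^d$, which contains a cube of side $2/\sqrt d$. Hence $|\Sp|^{2/d}\ge4/d$ and $\Sd\le1/(d-2)$.

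\section{The optimal constant}\label{Sec:Constant}

We now turn to Theorem~\ref{Thm:Constant}. For $w\in\D$ with $\|w\|_p=1$, let
\[
a:=\Sd\,\|\nabla w\|_2^2\quad\mbox{and}\quad b:=\frac1{\Sd}\ird{w^q\,(-\Delta)^{-1}w^q}\,.
\]
Inequalities \eqref{Ineq:S} and \eqref{Ineq:HLS} mean that $b\le1\le a$, and $c:=\Cd/\Sd$ is the best constant in $1-b\le c\,(a-1)$. Theorem~\ref{Thm:Main} reads
\begin{equation}\label{Ineq:ab}
1-b\le\frac{a-1}a\,.
\end{equation}

\subsection{The lower bound}

Take a nonnegative $w\in C_c^\infty(\R^d)$ with $\|w\|_p=1$, and a unit vector $e$. For large $n$, the two terms in
\[
w_n:=2^{-1/p}\,\big(w+w(\cdot-n\,e)\big)
\]
have disjoint supports. Hence $\|w_n\|_p=1$, and the corresponding values of $a$ and $b$ are $2^{2/d}\,a$ and $2^{-2/d}\,b+O(n^{2-d})$. Letting $n\to\infty$ and using $b\le1$, we find that
\[
1-2^{-2/d}\le c\,\big(2^{2/d}\,a-1\big)\,.
\]
Since $\Sd$ is optimal in \eqref{Ineq:S}, we can choose $w$ with $a$ arbitrarily close to $1$. This gives $c\ge2^{-2/d}$.

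\subsection{Reduction to the sphere}

For the upper bound, \eqref{Ineq:ab} leaves only the case of $a$ close to $1$. Let $\sigma$ be the uniform probability measure on $\Sp$. In the rest of this section, norms refer to $\sigma$ and
\[
\Q[u]:=\gamma\,\|\nabla u\|_2^2+\|u\|_2^2\,,\quad\gamma:=\tfrac4{d\,(d-2)}\,.
\]
We use three classical facts, for which we refer to \cite{FL,Hersch,Lieb}.

\smallskip\noindent(i) If $x\mapsto\omega(x)\in\Sp$ is the inverse stereographic projection, the relation
\[
w(x)=|\Sp|^{-1/p}\,\Big(\frac2{1+|x|^2}\Big)^\frac{d-2}2\,u(\omega(x))
\]
defines a linear bijection from $\D$ onto $\mathrm H^1(\Sp)$. It preserves the $\mathrm L^p$ norm and the pairing $\int u^q\,g$ of two functions, and $\Q[u]=\Sd\ird{|\nabla w|^2}$. In particular, \eqref{Ineq:S} becomes $\|u\|_p^2\le\Q[u]$.

\smallskip\noindent(ii) For a conformal diffeomorphism $\Psi$ of $\Sp$ with Jacobian $J_\Psi$, the bijection $u\mapsto J_\Psi^{1/p}\,u\circ\Psi$ of $\mathrm H^1(\Sp)$ preserves $\Q$, the $\mathrm L^p$ norm and the pairing. For any $u\neq0$, one can choose $\Psi$ so that the image $\tilde u$ of $u$ satisfies $\isd{\omega\,|\tilde u|^p}=0$.

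\smallskip\noindent(iii) On spherical harmonics of degree $k$, we have $\Q=\lambda_k\,\|\cdot\|_2^2$ with $\lambda_k=1+\gamma\,k\,(k+d-1)$. In particular, $\lambda_1=q$ and $\lambda_2=\frac{d+4}d\,q$.

\smallskip
By (i) and \eqref{Eqn:Weak}, we have $a=\Q[u]$ and
\begin{equation}\label{Eqn:Dual}
b=\sup_{g\in\mathrm H^1(\Sp)}\Big(2\isd{u^q\,g}-\Q[g]\Big)\,.
\end{equation}
By (ii), and after changing $u$ into $-u$ if necessary, we may assume without modifying $a$ or $b$ that
\begin{equation}\label{Eqn:Normalization}
\|u\|_p=1\,,\quad\isd{\omega\,|u|^p}=0\,,\quad\mu:=\isd u\ge0\,.
\end{equation}
Let $r:=u-\mu$ and $\rho:=\Q[r]^{1/2}$, so that $\rho^2=a-\mu^2$. Since $\mu\le1\le a$, we have
\begin{equation}\label{Ineq:rho}
a-1\le\rho^2\quad\mbox{and}\quad1-\mu^2\le\rho^2\,.
\end{equation}

\subsection{The upper bound}

The first lemma shows that $u$ is almost constant when $a$ is close to $1$. It takes the place of a compactness argument.

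\begin{lemma}\label{Lem:Global}
If \eqref{Eqn:Normalization} holds and $1<a<2$, then $\rho^2\le d^4\,(a-1)^{1/3}$.
\end{lemma}

\begin{proof}
For $t\in(0,1)$ and $z\in\Sp$, let $\chi_z(\omega):=(1+t\,z\cdot\omega)^{1/p}$. By \eqref{Eqn:Normalization}, $\|\chi_z\,u\|_p=1$, so that $1\le\Q[\chi_z\,u]$. We average this inequality with respect to $z$. By rotation invariance, the quantities
\[
\alpha:=\int_{\Sp}\chi_z(\omega)^2\;d\sigma(z)\quad\mbox{and}\quad\beta:=\gamma\int_{\Sp}|\nabla\chi_z(\omega)|^2\;d\sigma(z)
\]
do not depend on $\omega$. In particular $\int_{\Sp}\chi_z\,\nabla\chi_z\;d\sigma(z)=\frac12\,\nabla\alpha=0$, the cross term disappears, and
\begin{equation}\label{Ineq:Average}
1\le\alpha\,a+\beta\,\|u\|_2^2\,.
\end{equation}
For $|y|\le t$, Taylor's formula gives
\[
(1+y)^{2/p}\le1+\frac2p\,y-\frac{d-2}{d^2}\,\frac{y^2}{(1+t)^2}\,.
\]
We also have
\[
|\nabla\chi_z|^2\le\frac{t^2\,\big(1-(z\cdot\omega)^2\big)}{p^2\,(1-t)^2}\,.
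\]
The averages of $z\cdot\omega$ and $(z\cdot\omega)^2$ are $0$ and $\frac1{d+1}$. Hence
\[
\alpha\le1-\frac{\kappa\,t^2}{(1+t)^2}\quad\mbox{and}\quad\beta\le\frac{\kappa\,t^2}{(1-t)^2}\,,\quad\mbox{with}\quad\kappa:=\frac{d-2}{d^2\,(d+1)}\ge\frac1{4\,d^2}\,.
\]
Let $E:=\gamma\,\|\nabla u\|_2^2=a-\|u\|_2^2$. Inserting these bounds in \eqref{Ineq:Average}, we obtain
\[
E\le\Big(1-\frac{(1-t)^2}{(1+t)^2}\Big)\,a+\frac{(1-t)^2}{\kappa\,t^2}\,(a-1)\le8\,t+\frac{4\,d^2}{t^2}\,(a-1)\,.
\]
The choice $t=(a-1)^{1/3}$ yields $E\le5\,d^2\,(a-1)^{1/3}$. Finally, $r$ has zero average, so (iii) gives
\[
E=\rho^2-\|r\|_2^2\ge\big(1-\tfrac1q\big)\,\rho^2=\tfrac4{d+2}\,\rho^2\,.
\]
We conclude using $5\,(d+2)\le4\,d^2$.
\end{proof}

The second lemma is a nonlinear version of the spectral gap between $\lambda_1$ and $\lambda_2$.

\begin{lemma}\label{Lem:Local}
If \eqref{Eqn:Normalization} holds and $\rho\le d^{-3\,(d-2)}$, then
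\[
\isd{u^q\,r}\le\frac{d+3}{d+4}\,\rho^2\,.
\]
\end{lemma}

\begin{proof}
We first estimate the projection $r_1$ of $r$ on the spherical harmonics of degree one. By convexity, $\Phi:=|u|^p-\mu^p-p\,\mu^q\,r$ is nonnegative. Using \eqref{Eqn:Normalization} and \eqref{Ineq:rho}, we get
\[
p\,\mu^q\,\Big|\isd{\omega\,r}\Big|=\Big|\isd{\omega\,\Phi}\Big|\le\isd\Phi=1-\mu^p\le\frac p2\,(1-\mu^2)\le\frac p2\,\rho^2\,.
\]
Since $q\le5$ and $\rho\le d^{-3}$, we know that $\mu^{2q}\ge(1-\rho^2)^5\ge\frac12$. Therefore
\[
q\,\|r_1\|_2^2=q\,(d+1)\,\Big|\isd{\omega\,r}\Big|^2\le\frac52\,(d+1)\,\rho^4\le\frac14\,\rho^2\,.
\]
By (iii), $\rho^2\ge q\,\|r_1\|_2^2+\frac{d+4}d\,q\,\|r-r_1\|_2^2$, from which we deduce that
\begin{equation}\label{Ineq:Gap}
q\,\|r\|_2^2\le\frac d{d+4}\,\rho^2+\frac4{d+4}\,q\,\|r_1\|_2^2\le\frac{d+1}{d+4}\,\rho^2\,.
\end{equation}

Next, recall that $q-1=\frac4{d-2}$ and $0\le\mu\le1$. The mean value theorem and the subadditivity of $y\mapsto y^{1/(d-2)}$ show that
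\[
0\le(u^q-\mu^q)\,r\le q\,(1+|r|)^{q-1}\,r^2\le q\,\big(1+|r|^\frac1{d-2}\big)^4\,r^2\,.
\]
We integrate, using $\isd r=0$ and the triangle inequality in $\mathrm L^4(r^2\,d\sigma)$. With \eqref{Ineq:Gap} and $\|r\|_p\le\rho$, this gives
\begin{align*}
\Big(\isd{u^q\,r}\Big)^\frac14&\le\big(q\,\|r\|_2^2\big)^\frac14+\big(q\,\|r\|_p^p\big)^\frac14\\
&\le\rho^\frac12\,\Big[\Big(\frac{d+1}{d+4}\Big)^\frac14+q^\frac14\,\rho^\frac1{d-2}\Big]\,.
\end{align*}
It remains to observe that
\[
q^\frac14\,\rho^\frac1{d-2}\le\frac3{2\,d^3}\le\frac1{2\,(d+4)}\le\Big(\frac{d+3}{d+4}\Big)^\frac14-\Big(\frac{d+1}{d+4}\Big)^\frac14\,,
\]
because the derivative of $y\mapsto y^{1/4}$ is at least $\frac14$ on $(0,1]$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Thm:Constant}]
Let $\delta:=d^{-18\,d}$. We have to prove that $1-b\le(a-1)/(1+\delta)$. If $a=1$ or $a\ge1+\delta$, this follows from \eqref{Ineq:ab}.

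Otherwise, Lemma~\ref{Lem:Global} gives $\rho^2\le d^{4-6\,d}\le d^{-6\,(d-2)}$, and Lemma~\ref{Lem:Local} applies. Let $s:=\frac1{d+4}$ and $g:=u-s\,r$. Then
\[
\isd{u^q\,g}\ge1-s\,(1-s)\,\rho^2\quad\mbox{and}\quad\Q[g]=a-(2\,s-s^2)\,\rho^2\,,
\]
so that $b\ge2-a+s^2\,\rho^2$ by \eqref{Eqn:Dual}. Using \eqref{Ineq:rho} and $s^2\ge\delta$, we conclude that
\[
1-b\le(1-s^2)\,(a-1)\le\frac{a-1}{1+\delta}\,.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{Sec:Conclusion}

With $x=a-1$ and $c=\Cd/\Sd$, the refinement obtained with the flow in \cite[Theorem~9]{DJ} is
\[
1-b\le\sqrt{c^2+2\,c\,x}-c\,.
\]
It is a consequence of \eqref{Ineq:ab}. Indeed, $y:=x/(1+x)$ satisfies $0\le y\le x$ and $x-y=x\,y$. Since $c\ge2^{-2/d}>\frac12$, we have $y^2\le2\,c\,x\,y=2\,c\,(x-y)$, that is, $y\le\sqrt{c^2+2\,c\,x}-c$.

The various estimates correspond to different test functions in \eqref{Eqn:Dual}. The square of \cite{DJ} is the choice $g=u$, Theorem~\ref{Thm:Main} is the choice $g=u/a$, and the strict inequality $\Cd<\Sd$ comes from moving $u$ slightly towards its average. The exponent $18\,d$ in Theorem~\ref{Thm:Constant} was chosen to keep the computations short and has not been optimized. To our knowledge, the exact value of $\Cd$ is still unknown.

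\begin{thebibliography}{99}

\bibitem{Aubin} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geometry \textbf{11} (1976), 573--598.

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{Carlen} E.~A.~Carlen, \emph{Duality and stability for functional inequalities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 319--350; arXiv:1609.00936.

\bibitem{CY} S.-Y.~A.~Chang and P.~C.~Yang, \emph{A perturbation result in prescribing scalar curvature on $S^n$}, Duke Math. J. \textbf{64} (1991), 27--69.

\bibitem{CFM} G.~Ciraolo, A.~Figalli and F.~Maggi, \emph{A quantitative analysis of metrics on $\R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows}, Int. Math. Res. Not. (2018), 6780--6797.

\bibitem{D} J.~Dolbeault, \emph{Sobolev and Hardy-Littlewood-Sobolev inequalities: duality and fast diffusion}, Math. Res. Lett. \textbf{18} (2011), 1037--1050; arXiv:1103.1145.

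\bibitem{DEFFL} J.~Dolbeault, M.~J.~Esteban, A.~Figalli, R.~L.~Frank and M.~Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. \textbf{13} (2025); arXiv:2209.08651.

\bibitem{DJ} J.~Dolbeault and G.~Jankowiak, \emph{Sobolev and Hardy-Littlewood-Sobolev inequalities}, J. Differential Equations \textbf{257} (2014), 1689--1720; arXiv:1312.2568.

\bibitem{FJWX} R.~L.~Frank, T.~Jin, H.-Y.~Wang and J.~Xiong, \emph{Sharp Sobolev inequalities under first moment constraints}, arXiv:2610.20001.

\bibitem{FL} R.~L.~Frank and E.~H.~Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy-Littlewood-Sobolev inequality}, in: Spectral Theory, Function Spaces and Inequalities, Oper. Theory Adv. Appl. \textbf{219}, Birkh\"auser, 2012, 55--67; arXiv:1010.5821.

\bibitem{Hersch} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

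\bibitem{JN} G.~Jankowiak and V.~H.~Nguyen, \emph{Fractional Sobolev and Hardy-Littlewood-Sobolev inequalities}, arXiv:1404.1028.

\bibitem{Konig} T.~K\"onig, \emph{Stability for the Sobolev inequality: existence of a minimizer}, J. Eur. Math. Soc.; arXiv:2211.14185.

\bibitem{Lieb} E.~H.~Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{Lions} P.-L.~Lions, \emph{Solutions of Hartree-Fock equations for Coulomb systems}, Comm. Math. Phys. \textbf{109} (1987), 33--97.

\bibitem{Talenti} G.~Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.

\end{thebibliography}

\end{document}
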